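# VASSILIEV INVARIANTS, THE DERIVED SERIES, AND THE NUMBER OF STRANDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Stanford proved that knots whose Vassiliev invariants agree below order $n$ are closures of braids congruent modulo the $n$th lower central subgroup of some pure braid group $P_k$. We strengthen this in two ways. First, the two braids can be made to differ by one element which is a value of every outer commutator word of weight $n$. Hence equivalence modulo the $\ell$th group of the derived series is exactly agreement of the invariants of order less than $2^{\ell-1}$, which answers a question of Stanford. Second, we determine the least possible $k$ in Stanford's theorem, up to an additive constant depending only on $n$.

## 0. INTRODUCTION

**(0.1)** By the main theorem of Stanford [12], two knots $K_1,K_2$ share all Vassiliev invariants of order $<n$ exactly when $K_1=\overline b$ and $K_2=\overline{pb}$ for some $k$, some $b\in B_k$ and some $p\in\mathrm{LCS}_n(P_k)$. That paper leaves open whether the derived series gives anything new (Remark 3.13), and points out that its proof does not bound $k$ (paragraph 0.8). The two theorems of this paper address these points.

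**Theorem 0.2:** *Knots $K_1,K_2$ have the same Vassiliev invariants of order $<n$ if and only if $K_1=\overline b$ and $K_2=\overline{pb}$ for some $k$, some $b\in B_k$, and some $p$ which is a value in $P_k$ of every outer commutator word of weight $n$. In particular, two knots are $\mathrm{DS}_\ell$-equivalent if and only if they have the same Vassiliev invariants of order $<2^{\ell-1}$.*

**Theorem 0.3:** *For each $n\ge2$ there is a constant $c(n)$ with the following property. Let $K_1,K_2$ have the same Vassiliev invariants of order $<n$. Let $r_i$ be the braid index of $K_i$, let $e_i$ be the exponent sum of an $r_i$-strand braid closing to $K_i$, and put*
$$k_0=\max\Big\{r_1,\ r_2,\ \tfrac12\big(r_1+r_2+|e_1-e_2|\big)\Big\}.$$
*Then the least $k$ for which there are $b\in B_k$ and $p\in \mathrm{LCS}_n(P_k)$ with $K_1=\overline b$ and $K_2=\overline{pb}$ satisfies*
$$k_0\le k\le k_0+c(n).$$

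**(0.4)** Knots and links are oriented, and invariants may take values in any abelian group. Knots with the same invariants of order $<n$ are called *$V_n$-equivalent*. We write ${}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The lower central and derived series begin with $\mathrm{LCS}_1(G)=\mathrm{DS}_1(G)=G$. An *outer commutator word of weight $n$* is a commutator bracketing of $n$ distinct variables, such as $[[x_1,x_2],[x_3,x_4]]$.

Given normal subgroups $H_k\subset B_k$ with $H_k\subset H_{k+1}$, the links $\overline b$ and $\overline{hb}$, for $b\in B_k$ and $h\in H_k$, are called *$H$-equivalent*. This is an equivalence relation [12, Proposition 1.22]. The choices $H_k=\mathrm{LCS}_n(P_k)$ and $H_k=\mathrm{DS}_\ell(P_k)$ give $\mathrm{LCS}_n$- and $\mathrm{DS}_\ell$-equivalence.

**(0.5)** Theorem 0.2 does not come from an equality of subgroups. For $k\ge3$ the group $P_k$ maps onto a free group of rank two, so $\mathrm{DS}_3(P_k)$ contains no term of the lower central series. Nevertheless $\mathrm{DS}_3$ and $\mathrm{LCS}_4$ give the same relation on knots. The same holds for links (Theorem 1.8).

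**(0.6)** Gusarov [4] and Habiro [5] characterized $V_n$-equivalence by local moves, the $C_n$-moves, and Conant and Teichner [2] did so by capped gropes. Stanford's theorem has a version for the short-circuit closure [10], and his equivalence relation has been extended to virtual string links [6]. Habiro [5, Theorem 5.12] showed that $C_n$-equivalence of links is generated by inserting elements of $\mathrm{LCS}_n(P_k)$ without regard to orientation. These braid results all use the lower central series, and we know of no earlier bound for $k$.

Our proof of Theorem 0.2 depends on Habiro's reduction to one-branched moves, as presented by Taniyama and Yasuhara [13]. That one of Habiro's moves is the unoriented insertion of a pure braid is noted in [12, (0.6)]. Taniyama and Yasuhara split a one-branched move into two smaller ones in the Vassiliev module [13, Theorem 1.1], which is an additive counterpart of our Proposition 1.4. What we add is an explicit braid for every orientation of the move, and an exact rebracketing of that braid.

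**(0.7)** The proof of Theorem 0.3 starts from Stanford's device of sliding a pure braid around a closed braid [12, Propositions 1.37 and 1.39]. We carry it out without Markov moves, and get a nilpotent group lying over the group of knots. The necessary Markov moves then fall into polynomial families. We borrow the idea of polynomial maps into nilpotent groups (see Leibman [8]), the finite differences used in the "easier" Waring problem, and Mal'cev's positive law [9]. The facts needed about these are proved below.

**(0.8)** There are two limitations. The constant $c(n)$ comes from a finite generation argument and is not explicit. Also, the two theorems are separate: we do not bound $k$ when $p$ is required to lie in the derived series.

**(0.9)** Section 1 proves Theorem 0.2. Section 2 is pure group theory, and Section 3 applies it to prove Theorem 0.3. The last two sections are independent of the first.

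## 1. KNOTS MODULO CHAIN COMMUTATORS

**(1.1)** We first describe a kind of iterated commutator which can be rebracketed at will. We then show that Habiro's moves are insertions of such commutators.

**Notation 1.2:** A *chain* in a group is a sequence $a_1,\dots,a_n$ in which $a_i$ and $a_j$ commute whenever $|i-j|\ge2$. Its *chain commutator* is
$$\Omega(a_1,\dots,a_n)=[a_1,[a_2,\dots,[a_{n-1},a_n]\dots]],$$
with $\Omega(a_1)=a_1$. Put $R_i={}^{a_i\cdots a_{n-1}}a_n$ for $i<n$, and put $R_n=a_n$ and $R_{n+1}=1$.

**Proposition 1.3:** *For a chain, $\Omega(a_i,\dots,a_n)=R_iR_{i+1}^{-1}$. In particular, $\Omega(a_1,\dots,a_n)=[a_1,R_2]$ if $n\ge2$.*

*Proof:* Use descending induction on $i$, the case $i=n$ being clear. Since $a_{i-1}$ commutes with $R_{i+1}$,
$$[a_{i-1},R_iR_{i+1}^{-1}]=R_{i-1}R_{i+1}^{-1}\cdot R_{i+1}R_i^{-1}=R_{i-1}R_i^{-1}.\qquad\square$$

**Proposition 1.4:** *In any group, a chain commutator of length $n$ is a value of every outer commutator word of weight $n$.*

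*Proof:* Use induction on $n$, the case $n=1$ being trivial. Let $w=[w_1,w_2]$, where $w_1$ has weight $m$. Put $L={}^{a_m^{-1}\cdots a_2^{-1}}a_1$, so that $L=a_1$ if $m=1$. Conjugation by $(a_2\cdots a_m)^{-1}$ carries $\Omega(a_1,\dots,a_n)=[a_1,R_2]$ to $[L,R_{m+1}]$.

The sequence $a_m^{-1},\dots,a_2^{-1},a_1$ is also a chain. By Proposition 1.3,
$$u:=\Omega(a_m^{-1},\dots,a_2^{-1},a_1)=LM^{-1},\qquad v:=\Omega(a_{m+1},\dots,a_n)=R_{m+1}R_{m+2}^{-1},$$
where $M$ is a word in $a_1,\dots,a_{m-1}$. Now $M$ commutes with $R_{m+1}$ and $R_{m+2}$, and $R_{m+2}$ commutes with $L$. Therefore $[u,v]=[L,R_{m+1}]$.

By induction $u$ is a value of $w_1$ and $v$ is a value of $w_2$. So $[u,v]$ and all its conjugates are values of $w$. $\square$

**(1.5)** We recall $C_n$-moves from [13, Sections 1 and 2]. A local move is a pair of trivial tangles in a ball, with corresponding arcs having the same endpoints. Moves are taken up to isotopy of each tangle relative to the boundary, and up to an orientation-preserving homeomorphism of the ball applied to both. We use moves in both directions, so our pairs are unordered.

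To *double* a move along an arc, replace that arc, in both tangles, by two hooked U-shaped arcs inside a tube around it. Each U has both endpoints on one end disk of the tube. The two hooked pairs are required to be isotopic relative to the boundary once all other arcs are erased. The double is well defined, since any other twisting of the tubes is absorbed by turning their end disks.

A $C_1$-move is a crossing change, and a $C_{j+1}$-move is a double of a $C_j$-move. Call a move *one-branched* if every doubling after the first is applied to one of the two arcs made by the preceding doubling. By [13, Lemma 2.1] this agrees with the definition given there. We use three known results.

- Knots are $V_n$-equivalent if and only if they are $C_n$-equivalent, that is, related by $C_n$-moves ([4], [5], [13, Theorem 1.7]).
- Every $C_n$-move is realized, inside its ball, by finitely many one-branched $C_n$-moves (Habiro; see [13, Lemma 2.2]).
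- $\mathrm{LCS}_n$-equivalent links are $C_n$-equivalent [5, Theorem 5.12].

**Proposition 1.6:** *Orient the arcs of a one-branched $C_n$-move in any way, with corresponding arcs oriented alike. Then the move is equivalent, orientations included, to a pair of pure braids $\{c,\ \Omega(a_1,\dots,a_n)c\}$ in $P_{n+1}$, where each $a_i$ is $\sigma_i^2$ or $\sigma_i^{-2}$.*

*Proof:* Braids are read and oriented downward. Given the signs, define
$$c_1=1,\qquad c_1'=a_1,\qquad c_{j+1}=c_ja_{j+1}c_j^{-1},\qquad c'_{j+1}=c'_ja_{j+1}c_j'^{-1}.$$
The $a_i$ form a chain, so induction gives $c_n=R_2$ and $c_n'=R_1$. Thus $c_n'=\Omega(a_1,\dots,a_n)c_n$ by Proposition 1.3.

We first check that $\{c_{j+1},c'_{j+1}\}$ is the double of $\{c_j,c_j'\}$ along the last strand. Let $D$ be a disk with the first $j$ braid points in its interior and the $(j+1)$st on its boundary. In $c_j$ the first $j$ strands may be taken vertical, while the last runs around a *simple* loop $\lambda$ in $D$. For $j\ge2$ this holds because $c_j$ is conjugate to $a_j$ by an element of $P_j$. The same is true of $c_j'$, with a loop $\lambda'$ running in the same sense. For $c_1$ we take a small trivial loop in the sense of $\lambda'$.

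Open the loops slightly at the base point, making them embedded arcs with the same initial and terminal points. Sliding the ends of the last strand along $\partial D\times[0,1]$ to the middle level turns that strand into $\lambda\times\{\frac12\}$, respectively $\lambda'\times\{\frac12\}$.

In $c_ja_{j+1}c_j^{-1}$, strand $j+1$ goes out along $\lambda$, hooks strand $j+2$ at the terminal point, and comes back along $\lambda$. Both passes lie in the embedded strip $\lambda\times[0,1]$. Sliding the four ends of these two strands toward the middle level therefore gives two hooked U's in a tube around $\lambda\times\{\frac12\}$, with strand $j+2$ at the terminal end. The same motion of the ends does this for $c'_{j+1}$ and $\lambda'$. Erasing the first $j$ strands leaves the same clasp in both braids. So we have the double, for either sign of $a_{j+1}$.

Next consider the orientations of the two new arcs. The two signs of $a_{j+1}$ give doubles which differ by a half turn of the terminal end disk. This reverses the U at that end and no other arc. A half turn of the whole tube about its core is a self-equivalence of the double which reverses both U's and no other arc. Hence all four orientations of the new arcs are realized by downward braids $\{c_{j+1},c'_{j+1}\}$.

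We can now prove by induction that an oriented one-branched $C_j$-move is equivalent to some $\{c_j,c_j'\}$, with a prescribed one of its two newest arcs as last strand. An oriented crossing change is $\{\sigma_1^{-1},\sigma_1\}$, which is equivalent to $\{1,\sigma_1^2\}$, and conjugation by $\sigma_1$ exchanges the strands. For the inductive step, undo the last doubling. Orient the arc which was doubled toward the end carrying the prescribed new arc. Apply the hypothesis with the doubled arc as last strand, and then double again as above. $\square$

**Lemma 1.7:** *Suppose that a link $L'$ is obtained from $L$ by replacing trivial braids by pure braids $x_1,\dots,x_t$ in disjoint cylinders, the braid orientations agreeing with that of $L$. Then $L=\overline b$ and $L'=\overline{pb}$, where $p$ consists of $x_1,\dots,x_t$ side by side, followed by trivial strands.*

*Proof:* By an ambient isotopy, place the cylinders side by side in a small box whose strands run positively around an axis. Apply Alexander's braiding procedure to the rest of the diagram, treating the box as a vertex, as is done for double points in [1]. The procedure throws each wrongly directed segment across the axis, either over or under everything else. This is an isotopy whatever fills the box. Finally, conjugate so that the box occupies the first strands. $\square$

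**Theorem 1.8:** *Let $w$ be an outer commutator word of weight $n$. The following are equivalent for links $L,L'$.*

*(a) They are $C_n$-equivalent.*

*(b) $L=\overline b$ and $L'=\overline{pb}$, with $p$ a chain commutator of length $n$ in some $P_k$.*

*(c) $L=\overline b$ and $L'=\overline{pb}$, with $p$ a value of $w$ in some $P_k$.*

*(d) They are $\mathrm{LCS}_n$-equivalent.*

*Proof:* Proposition 1.4 gives (b)⇒(c). Values of $w$ lie in $\mathrm{LCS}_n$, so (c)⇒(d). The implication (d)⇒(a) was quoted in (1.5).

Assume (a). Call the braids $\Omega(\sigma_1^{\pm2},\dots,\sigma_n^{\pm2})$ *basic*. Let $H_k$ be their normal closure in $B_k$ for $k>n$, and the trivial group otherwise. By Proposition 1.6 and Lemma 1.7, links related by a one-branched $C_n$-move are $H$-equivalent. By (1.5) and transitivity, $L=\overline{b_0}$ and $L'=\overline{hb_0}$ with $h$ in some $H_k$.

Since $[a,v]^{-1}={}^a[a^{-1},v]$, the inverse of a basic braid is conjugate to a basic braid. So $h=\prod_{j=0}^{t-1} g_j\omega_jg_j^{-1}$, with $\omega_j=\Omega(\sigma_1^{2\epsilon_{1j}},\dots,\sigma_n^{2\epsilon_{nj}})$. Replacing every $\omega_j$ by the trivial braid turns $L'$ into $L$. Lemma 1.7 now gives $L=\overline b$ and $L'=\overline{pb}$, where $p$ consists of the $\omega_j$ side by side. Braids in different blocks commute, so
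$$p=\Omega(p_1,\dots,p_n),\qquad p_i=\prod_{j=0}^{t-1}\sigma_{i+j(n+1)}^{2\epsilon_{ij}},$$
and $p_1,\dots,p_n$ is a chain. This is (b). $\square$

*Proof of Theorem 0.2:* For knots, (a) is $V_n$-equivalence. The braid $p$ in (b) serves for all $w$ at once, by Proposition 1.4, and this gives the first assertion. For the second, the values of the balanced word of weight $2^{\ell-1}$ lie in $\mathrm{DS}_\ell$, and $\mathrm{DS}_\ell\subset\mathrm{LCS}_{2^{\ell-1}}$. $\square$

**Corollary 1.9:** *Let $H_k\subset P_k$ be as in (0.4), with every $P_k/H_k$ solvable of derived length at most $d$. Then any knot invariant which is constant on $H$-equivalence classes is determined by the Vassiliev invariants of order $<2^d$.*

*Proof:* We have $\mathrm{DS}_{d+1}(P_k)\subset H_k$. $\square$

## 2. TWISTED CONJUGACY CLASSES

**(2.1)** Fix $n\ge2$ for the rest of the paper. In this section we construct a nilpotent group $A$, which will record closed braids modulo $\mathrm{LCS}_n$. We then show that polynomial families in $A$ generate subgroups in a bounded number of steps.

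**Notation 2.2:** A *shift group* is a group $G$ with $\mathrm{LCS}_n(G)=1$, together with an endomorphism $s$ such that each element commutes with $s^N(G)$ for some $N$. Write $G_i=\mathrm{LCS}_i(G)$. Let $A(G)$ be the set of classes $\langle x\rangle$ under the relation $x\sim gx\,s(g)^{-1}$, and let $A_i$ be the image of $G_i$ in $A(G)$. Note that $yx\sim x\,s(y)$, and in particular $y\sim s(y)$.

**Proposition 2.3:** *The rule $\langle x\rangle\langle y\rangle=\langle x\,s^N(y)\rangle$, for large $N$, makes $A(G)$ a group. The $A_i$ form a central series, and $y\mapsto\langle y\rangle$ induces surjective homomorphisms $G_i/G_{i+1}\to A_i/A_{i+1}$.*

*Proof:* If $x$ commutes with $s^N(G)$, then $x\,s^N(y)=s^N(y)\,x\sim x\,s^{N+1}(y)$. So any such $N$ gives the same class. For large $N$, twisting $x$ by $g$ and $y$ by $h$ twists $x\,s^N(y)$ by $g\,s^N(h)$. Thus the product is well defined. It is clearly associative, with identity $\langle1\rangle$, and each $A_i$ is closed under it.

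Let $y\in G_i$. Twisting $x\,s^N(y)$ by $y\,s(y)\cdots s^{N-1}(y)$, which is central modulo $G_{i+1}$, shows that
$$\langle x\rangle\langle y\rangle=\langle xyz\rangle\quad\text{for some }z\in G_{i+1}.\tag{2.4}$$
In particular $\langle y^{-1}\rangle\langle y\rangle\in A_{i+1}$. By descending induction from $A_n=1$, every element of $A_i$ has a left inverse in $A_i$. So each $A_i$ is a group.

The natural surjection $A(G)\to A(G/G_{i+1})$ has kernel $A_{i+1}$. In its target, (2.4) says that $\langle x\rangle\langle y\rangle=\langle xy\rangle$ for $y\in G_i$. There we also have
$$\langle y\rangle\langle x\rangle=\langle s^N(x)\,y\rangle=\langle s^N(x)\rangle\langle y\rangle=\langle x\rangle\langle y\rangle.$$
This proves the remaining assertions. $\square$

**Notation 2.5:** Let $P_\infty=\bigcup P_k$, and let $s$ be the shift $\sigma_i\mapsto\sigma_{i+1}$. From now on $G=P_\infty/\mathrm{LCS}_n(P_\infty)$ and $A=A(G)$. We write $\equiv$ for congruence of braids modulo $\mathrm{LCS}_n(P_\infty)$. Since $P_k$ is a retract of $P_\infty$, on $B_k$ this is congruence modulo $\mathrm{LCS}_n(P_k)$.

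Let $\mathcal P_r$ be the group of functions $\mathbb Z^r\to G$ generated by the constants and the functions $m\mapsto g^{m_j}$, for $g\in G$ and $1\le j\le r$. It is a shift group, and it is closed under conjugation by any fixed braid. Evaluation at $m$ gives a homomorphism $A(\mathcal P_r)\to A$.

A *family* is a function $q(m)=\langle p(m)\rangle$ with $p\in\mathcal P_r$. Constants are families, and so are pointwise products and inverses of families. A finitely generated subgroup of $G$ is polycyclic, so it is the set of values of some function $g_1^{m_1}\cdots g_r^{m_r}$.

**Proposition 2.6:** *Let $q$ be a family with $q(0)=1$, and let $H\subset A$ be the subgroup generated by its values. Then $H$ is finitely generated, and there is a $W$ such that every element of $H$ is a product of at most $W$ elements $q(m)^{\pm1}$.*

*Proof:* The group $\mathbb Z^r$ acts on $\mathcal P_r$ by translating the variable. The action commutes with $s$, so it passes to $A(\mathcal P_r)$. Call a $\mathbb Z^r$-module *unipotent* if a power of the augmentation ideal kills it.

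The abelianization of $\mathcal P_r$ is unipotent, since a translation multiplies each generator by a constant. Each lower central quotient of $\mathcal P_r$ is a quotient of a tensor power of the abelianization, so it too is unipotent. By Proposition 2.3, so are the quotients of the central series of $A(\mathcal P_r)$.

Let $q(m)=\langle p(m)\rangle$, and let $\widetilde H\subset A(\mathcal P_r)$ be generated by the translates of $\langle p\rangle$. Then $\widetilde H^{\rm ab}$ has a finite filtration by subquotients of the modules just mentioned, and is unipotent. Evaluation at $0$ maps $\widetilde H$ onto $H$ and sends the translate by $m$ to $q(m)$. By the binomial theorem, the image of $q$ in $H^{\rm ab}$ is therefore a finite sum
$$\bar q(m)=\sum_{\alpha\ne0}\binom{m_1}{\alpha_1}\cdots\binom{m_r}{\alpha_r}v_\alpha,\qquad v_\alpha=\Delta^\alpha\bar q(0),$$
where $\Delta^\alpha$ is the iterated forward difference. The $v_\alpha$ generate $H^{\rm ab}$. Since $H$ is nilpotent, it is finitely generated.

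We claim that all integer multiples of $v_\alpha$ are sums of boundedly many terms $\pm\bar q(m)$. Choose $j$ with $\alpha_j>0$, let $\varepsilon$ be the $j$th unit vector, and put $\alpha'=\alpha-\varepsilon$. For every integer $l$,
$$l\,v_\alpha=\Delta^{\alpha'}\bar q(l\varepsilon)-\Delta^{\alpha'}\bar q(0)-\sum_{a\ge2}\binom la v_{\alpha'+a\varepsilon}.$$
The claim follows by descending induction on $|\alpha|$. So some set $X\subset H$ of words of bounded length maps onto $H^{\rm ab}$.

Finally, let $h_1,\dots,h_t$ generate $\mathrm{LCS}_i(H)$. By bilinearity of the commutator, every element of $\mathrm{LCS}_{i+1}(H)$ is congruent modulo $\mathrm{LCS}_{i+2}(H)$ to some $\prod_j[x_j,h_j]$ with $x_j\in X$. These products have bounded length, and the series is finite. $\square$

## 3. THE NUMBER OF STRANDS

**(3.1)** We now prove Theorem 0.3. With $n-1$ stabilizations we gather all that matters of a braid onto its first $n$ strands. The discrepancy between two braids then lies in a fixed finitely generated subgroup of $A$. We remove it by connected sum with unknots, and Proposition 2.6 bounds the number of strands in those unknots.

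**Notation 3.2:** Let $e$ denote exponent sum, and let $\delta_k=\sigma_1\cdots\sigma_{k-1}$. Then $\delta_kg\delta_k^{-1}=s(g)$ for $g\in B_{k-1}$. Hence
$${}^g(x\delta_k)=gx\,s(g)^{-1}\delta_k\qquad(x\in P_k,\ g\in P_{k-1}).\tag{3.3}$$

Suppose that $\beta\in B_k$ closes to a knot. The symmetric group on the first $k-1$ letters acts simply transitively on the $k$-cycles by conjugation. So there is a $g\in B_{k-1}$, unique modulo $P_{k-1}$, with ${}^g\beta=x\delta_k$ and $x\in P_k$. Define $\psi(\beta)=\langle x\rangle\in A$. This is well defined by (3.3), and every element of $A$ arises in this way. Since $n\ge2$, the formula $e\langle x\rangle=e(x)$ defines a homomorphism $e:A\to\mathbb Z$.

**Proposition 3.4:** *Let $\beta,\beta'\in B_k$ close to knots.*

*(a) $\psi(\beta)=\psi(\beta')$ if and only if $\beta'\equiv{}^g\beta$ for some $g\in B_{k-1}$.*

*(b) For $y\in P_l$ put $T=s^k(y)\,\sigma_k\cdots\sigma_{k+l-1}$. Then $\beta T\in B_{k+l}$ closes to $\overline\beta\,\#\,\overline{y\delta_l}$, and $\psi(\beta T)=\psi(\beta)\langle y\rangle$. In particular $\psi(\beta\sigma_k)=\psi(\beta)$.*

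*Proof:* (a) The "if" part is clear. Suppose that $x'\equiv gx\,s(g)^{-1}$ with $x,x'\in P_k$, $g\in P_N$ and $N\ge k$. Then $s(g)\equiv x'^{-1}gx\in P_N$. Deleting strand $N+1$ leaves the right side alone. It changes $s(g)$ to $s(g')$, where $g'\in P_{N-1}$ is $g$ with its last strand deleted. So $s(g)\equiv s(g')$, and deleting the first strand gives $g\equiv g'$. Repeat until $g\in P_{k-1}$, and use (3.3).

(b) Since $T$ commutes with $B_{k-1}$, we may assume that $\beta=x\delta_k$. Then $\beta T=x\,s^k(y)\,\delta_{k+l}$, which gives the formula for $\psi$. Also $T=s^{k-1}(\delta_{l+1}y)$ shares just one strand with $\beta$, so the closure is the connected sum of $\overline\beta$ and $\overline{\delta_{l+1}y}=\overline{y\delta_l}$. $\square$

**Notation 3.5:** The $V_n$-equivalence classes of knots form a group under connected sum [12, Theorems 0.2 and 1.41]. By Proposition 3.4, $\psi(\beta)\mapsto\overline\beta$ is a homomorphism $\pi$ from $A$ to this group.

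Let $U_N$ be the set of all $\psi(u)$ with $u\in B_N$ closing to the unknot. By Proposition 3.4(b), $1\in U_N\subset U_{N+1}$ and $U_NU_M\subset U_{N+M}$. Call a subset of $A$ *bounded* if it lies in $U_N^{-1}U_N$ for some $N$.

Call a family $q$ *tame* if $q(0)=1$, $e\circ q=0$, and its set of values is bounded. Let $\mathcal T$ be the subgroup generated by the values of all tame families. Let $\kappa=\psi(\sigma_1^{-1})\in U_2$, and let $\mathcal N$ be the subgroup generated by $\mathcal T$ and $\kappa$.

**Proposition 3.6:** *Inverses and products of bounded sets are bounded. Every finitely generated subgroup of $\mathcal T$ is bounded. Also $\mathcal N\cap\ker e=\mathcal T$.*

*Proof:* The statement about inverses is clear. For products it suffices to show that $U_NU_N^{-1}$ is bounded. Given $x,y\in U_N$, put
$$X_0=x,\quad Y_0=y,\quad X_{j+1}=X_jY_j,\quad Y_{j+1}=Y_jX_j.$$
By induction, $X_j$ and $Y_j$ agree modulo $A_{j+1}$, so $X_{n-1}=Y_{n-1}$. This is Mal'cev's law. The two words end in different letters, so $ux=vy$ for positive words $u,v$ in $x,y$ of length less than $2^{n-1}$. Hence $xy^{-1}=u^{-1}v\in U_M^{-1}U_M$, with $M=2^{n-1}N$.

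If $q$ and $q'$ are tame, it follows that $(m,m')\mapsto q(m)q'(m')$ is tame. Its values include those of $q$ and $q'$. So a finitely generated subgroup of $\mathcal T$ lies in the group generated by the values of one tame family. That group is bounded by Proposition 2.6.

Conjugation by $\kappa^{\pm1}$ preserves tameness, so $\mathcal N=\bigcup_j\mathcal T\kappa^j$. The last assertion follows because $e(\mathcal T)=0$ and $e(\kappa)=-2$. $\square$

**Lemma 3.7:** *Let $u\in B_N$ close to the unknot.*

*(a) Suppose that $u=u'u''$, and that $Q\subset P_N$ is a finitely generated subgroup such that $u'\cdot{}^gu''$ closes to the unknot for all $g\in Q$. Then $\psi(u'\cdot{}^gu'')\in\mathcal T\psi(u)$ for all $g\in Q$.*

*(b) $\psi({}^gu)\in\mathcal T\psi(u)$ for all $g\in B_N$.*

*Proof:* (a) Choose $g_1,\dots,g_r\in Q$ so that each element of $Q$ is congruent to some $g(m)=g_1^{m_1}\cdots g_r^{m_r}$. Then $u'\cdot{}^{g(m)}u''=p(m)u$, where $p(m)={}^{u'}g(m)\cdot{}^{u}g(m)^{-1}$. If ${}^hu=x\delta_N$ with $h\in B_{N-1}$ and $x\in P_N$, then $\psi(p(m)u)=\langle{}^hp(m)\,x\rangle$.

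So $q(m)=\psi(p(m)u)\psi(u)^{-1}$ is a family. It satisfies $q(0)=1$ and $e\circ q=0$, and its values lie in $U_NU_N^{-1}$. Hence it is tame.

(b) The permutation of $u$ is an $N$-cycle, so $g=hg'u^j$ for some $h\in B_{N-1}$, $g'\in P_N$ and $j$. Then $\psi({}^gu)=\psi({}^{g'}u)$. Apply (a) with $u'=1$ and $Q=P_N$. $\square$

**(3.8)** A *left stabilization* of $\beta\in B_k$ is a braid
$$s(\beta)\cdot{}^{s(g)}\sigma_1^{\epsilon}\in B_{k+1},\qquad g\in B_k,\quad\epsilon=\pm1.$$
Conjugating by the half twist of $B_{k+1}$ shows that every Markov stabilization of a conjugate of $\beta$ is conjugate to a left stabilization of $\beta$.

**Lemma 3.9:** *If $\beta$ closes to a knot and $\beta'$ is a left stabilization of $\beta$, then $\psi(\beta')\in\mathcal N\psi(\beta)$.*

*Proof:* Let $\beta'$ be as in (3.8), and suppose first that $\beta=\delta_k$. Conjugating $\beta'$ by $s(\delta_k)^j$ replaces $g$ by $\delta_k^jg$. Multiplying $g$ on the right by an element of $s(B_{k-1})$ does not change $\beta'$. These two operations can make $g$ pure, and by Lemma 3.7(b) they preserve the coset $\mathcal T\psi(\beta')$.

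By Lemma 3.7(a) with $Q=s(P_k)$, we may then take $g=1$. By Lemma 3.7(b) again, we may replace $\beta'$ by its conjugate $\sigma_1^\epsilon\sigma_2\cdots\sigma_k$. The class of this braid is $1$ or $\kappa$. So $\psi(\beta')\in\mathcal N$.

In general, choose $y\in P_l$ with $\langle y\rangle=\psi(\beta)^{-1}$, and let $T$ be as in Proposition 3.4(b). Then $\psi(\beta T)=1$, so $\beta T\equiv{}^h\delta_{k+l}$ for some $h\in B_{k+l-1}$. Proposition 3.4(b), applied to $\beta'$, gives $\psi(\beta's(T))=\psi(\beta')\psi(\beta)^{-1}$. On the other hand,
$$\beta's(T)=s(\beta T)\cdot{}^{s(T^{-1}g)}\sigma_1^\epsilon\equiv{}^{s(h)}\Big(s(\delta_{k+l})\cdot{}^{s(h^{-1}T^{-1}g)}\sigma_1^\epsilon\Big).$$
These are braids in $B_{k+l+1}$, and $s(h)\in B_{k+l}$. So $\psi(\beta')\psi(\beta)^{-1}$ is the class of a left stabilization of $\delta_{k+l}$. It lies in $\mathcal N$ by the first case. $\square$

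**Proposition 3.10:** $\ker\pi\cap\ker e\subset\mathcal T$.

*Proof:* We use two facts about iterated stabilization of conjugacy classes. Braids with the same closure have a common iterated stabilization [12, Lemma 1.19]. If $x\equiv x'$, then each iterated stabilization of $x$ is congruent to one of $x'$ [12, Proposition 1.17].

Let $\overline\beta$ be $V_n$-equivalent to the unknot. By Stanford's theorem (0.1), $\overline\beta=\overline{pb}$, with $pb\equiv b$ and $\overline b$ unknotted. A common iterated stabilization of $\beta$ and $pb$ is congruent to an iterated stabilization $b_1$ of $b$. Now take a common iterated stabilization of $b_1$ and $1\in B_1$. It is congruent to an iterated stabilization of $\beta$.

By (3.8), there are therefore iterated left stabilizations $\beta^*$ of $\beta$ and $u$ of $1\in B_1$, and a braid $g$, with $\beta^*\equiv{}^gu$. Lemma 3.9 gives $\psi(\beta^*)\in\mathcal N\psi(\beta)$ and $\psi(u)\in\mathcal N$. Lemma 3.7(b) gives $\psi(\beta^*)\in\mathcal T\psi(u)$. Hence $\psi(\beta)\in\mathcal N$. So $\ker\pi\subset\mathcal N$, and Proposition 3.6 finishes the proof. $\square$

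**Proposition 3.11:** *Let $\beta\in B_k$ close to a knot, with $k\ge n$. By conjugations and $n-1$ positive stabilizations, $\beta$ can be changed into a braid congruent to $x\delta_{k+n-1}$ with $x\in P_n$.*

*Proof:* Suppose that $\beta=zx\delta_k$, with $x\in P_n$, $z\in\mathrm{LCS}_i(P_k)$ and $i<n$. After a conjugation this holds with $i=1$. It suffices to reach the same form with $i+1$ and $k+1$ in place of $i$ and $k$.

Write $L(k)=\mathrm{LCS}_i(P_k)/\mathrm{LCS}_{i+1}(P_k)$ additively, so that $L(k)\subset L(k+1)$. Let $\tau_k$ denote conjugation by $\delta_k$ on $L(k)$. Conjugate $\beta$ by $h\in\mathrm{LCS}_i(P_k)$, multiply by $\sigma_k$, and conjugate by $h'\in\mathrm{LCS}_i(P_{k+1})$. The result is $z'x\delta_{k+1}$, where
$$z'=z+(1-\tau_k)h+(1-\tau_{k+1})h'\quad\text{in }L(k+1).$$
We need only arrange that $z'\in L(n)$, for then a representative of it can be absorbed into $x$.

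The group $L(k)$ is spanned by left-normed brackets of $i$ classes $t_{ab}$ of standard pure braid generators. Braids act on these by permuting the indices. Classes with disjoint pairs of indices commute in the graded Lie ring. So a nonzero bracket involves a set $S$ of at most $i+1\le n$ indices.

Modulo the images of $1-\tau_k$ and $1-\tau_{k+1}$, we may rotate the indices of such a bracket cyclically, either among $1,\dots,k$ or among $1,\dots,k+1$. Rotating and then passing from $k$ to $k+1$ inserts an unused index into any chosen cyclic gap of $S$. Rotating until a chosen unused index is $k+1$, and returning to $k$, removes that index. So unused indices can be transferred freely between gaps.

Put them all in one gap, and rotate so that $S=\{1,\dots,|S|\}$. The bracket now lies in $L(n)$. Adding over the brackets which make up $z$ gives the required $h$ and $h'$. $\square$

*Proof of Theorem 0.3:* By the generalized Jones conjecture, proved by Dynnikov and Prasolov [3] and by LaFountain and Menasco [7], every $\beta\in B_k$ closing to $K_i$ satisfies $|e(\beta)-e_i|\le k-r_i$. Conversely, stabilization realizes every exponent sum in this range which has the necessary parity, that of $k-1$. It follows that $k_0$ is the least number of strands on which $K_1$ and $K_2$ have representatives with equal exponent sums. Elements of $\mathrm{LCS}_n(P_k)$ have exponent sum zero, which gives the lower bound.

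Let $H\subset A$ be generated by the classes $\langle x\rangle$ with $x\in P_n$. By Notation 2.5 and Proposition 2.6 it is finitely generated. It is nilpotent, so its subgroup $H\cap\mathcal T$ is finitely generated too. By Proposition 3.6, $H\cap\mathcal T\subset U_N^{-1}U_N$ for some $N$, which depends only on $n$.

Take $k_0$-strand representatives of $K_1$ and $K_2$ with equal exponent sums. Stabilize each positively $n$ times, and apply Proposition 3.11. We get representatives $\beta_1,\beta_2\in B_l$, with $l=k_0+2n-1$, whose exponent sums are equal and whose classes lie in $H$. The element $\psi(\beta_1)\psi(\beta_2)^{-1}$ is killed by $\pi$ and by $e$. By Proposition 3.10 it lies in $H\cap\mathcal T$. So there are $u_1,u_2\in B_N$, both closing to the unknot, with
$$\psi(u_1)\psi(\beta_1)=\psi(u_2)\psi(\beta_2).$$

By Proposition 3.4(b), the two sides are the classes of braids in $B_{N+l}$ which close to $K_1$ and $K_2$. By Proposition 3.4(a), these braids are congruent after one of them is conjugated. Thus $c(n)=N+2n-1$ will do. $\square$

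**Example 3.12:** The term $|e_1-e_2|$ cannot be omitted: no function of $n$ and the two braid indices bounds $k$. Let $K_1$ be the $(2,2j+1)$ torus knot, with $j\ge n$, so that $r_1=2$ and $e_1=2j+1$. Stabilize $\sigma_1^{2j+1}$ negatively $j$ times and apply Proposition 3.11. This gives an $x\in P_n$ with $e(x)=0$ such that $K_2=\overline{x\delta_n}$ is $V_n$-equivalent to $K_1$. Here $r_2\le n$ and $e_2<2n$, so $k_0>j-n$.
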